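\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\SL}{\mathbf{SL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Determinants, Dyson's Lemma and Roth's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective inequality from which Maculan derives Roth's Theorem with moving targets, with no loss in the constants. The product formula, applied to a single determinant, takes the place of Geometric Invariant Theory. The zero estimate, Dyson's Lemma in several variables, is proved in full by an argument that uses neither weak positivity nor the Product Theorem.
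\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Roth's Theorem \cite{roth} says that an irrational algebraic number $\alpha$ cannot be approximated by rationals to an order $\kappa>2$: the inequality
$$ |\alpha - p/q| < q^{-\kappa} $$
holds for only finitely many fractions $p/q$ with $q\ge1$. Vojta \cite{vojta} showed that $\alpha$ may even move with $p/q$, provided that its height grows slowly (see also \cite[\S 6.5]{BG}).

Behind these finiteness statements lies an effective inequality: $n$ points with widely spaced heights cannot all be very good approximations. Bombieri \cite{bombieri} obtained a precise form of it for $n=2$. The Main Theorem of Maculan \cite{maculan} does so for every $n$. Its proof bounds from below the height of a semi-stable point in a product of grassmannians, and the semi-stability is deduced from Dyson's Lemma in $n$ variables.

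On the arithmetic side a more direct route is known. Corvaja \cite{corvaja} proved Roth's Theorem with an interpolation determinant, a tool introduced by Laurent \cite{laurent}; see \cite{DZ} for a recent account. This route also quotes Dyson's Lemma, which is the deep part of both proofs. Esnault and Viehweg \cite{EV} established that lemma by means of weak positivity and vanishing theorems, a method extended by Wessler \cite{wessler}. Nakamaye \cite{nakamaye} gave a second proof, based on differentiation and a product theorem.

In this note we prove Maculan's Main Theorem together with the zero estimate that it needs. Apart from the product formula and the basic properties of blow-ups and intersection numbers, the only result we quote is the Kushnirenko--Bernstein bound for the number of solutions of a polynomial system.

The arithmetic half follows Corvaja in working with a determinant. We choose its rows greedily, so that its value does not depend on the local coordinates. A termwise bound on its entries then gives better constants than those required. Two devices in this half come from \cite{maculan}: at each place we use a frame formed by the approximation and its target, and we pay for derivatives with Liouville's inequality.

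The plan of the geometric half is that of Esnault--Viehweg and Nakamaye: increase the degrees slightly, treat coordinate subvarieties by restriction, and show that a self-intersection number on a blow-up is non-negative. The use of logarithmic derivatives is taken from \cite{vojta-dyson, nakamaye}. The simplification is in the execution. A short counting argument (Lemma \ref{lem:diff}) finds a derivative of low order that does not vanish on a given subvariety. This yields a non-zero section on \emph{every} subvariety of the blow-up, so no positivity theorem is needed, not even Kleiman's.

\medskip

Section \ref{sec:statements} states the results and reduces them to one inequality, Theorem \ref{thm:det}. Section \ref{sec:det} proves that inequality, admitting Dyson's Lemma. Section \ref{sec:dyson} proves Dyson's Lemma.

\subsection*{Conventions}

\subsubsection*{Heights and distances}
For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$. Let $\C_v$ be a completed algebraic closure of $K_v$, and put $\nu_v=[K_v:\Q_v]/[K:\Q]$. On $\C_v^2$ we use the hermitian norm $\|\cdot\|_v$ if $v$ is archimedean, and the maximum norm otherwise. Representing points of $\P^1$ by vectors, we set
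$$ h(x)=\sum_v\nu_v\log\|x\|_v, \qquad \d_v(x,y)=\frac{|\det(x,y)|_v}{\|x\|_v\|y\|_v}, \qquad \m_v=-\nu_v\log \d_v .$$
Both $h$ and $\m_v$ are non-negative. Our $\m_v$ is the function so denoted in \cite{maculan}, divided by $[K:\Q]$. For distinct $x,y\in\P^1(K)$ the product formula gives Liouville's identity
\begin{equation}\label{eq:liouville}
\sum_v \m_v(x,y)=h(x)+h(y).
\end{equation}

\subsubsection*{Volumes}
For positive reals $r=(r_1,\dots,r_n)$ put $|r|=\sum r_i$ and $\Box_r=\prod[0,r_i]$. For real $t$, let $\Delta_r(t)$ be the part of $\Box_r$ where $\sum\zeta_i/r_i<t$, and let $\nabla_r(t)$ be its complement in $\Box_r$. A superscript $\Z$ denotes the set of integral points, and the subscript $n$ stands for $r=(1,\dots,1)$. We put
$$ V(t)=\vol\Delta_n(t),\qquad I(t)=\int_{\Delta_n(t)}\zeta_1\,d\zeta,$$
$$ \mu(t)=V(t)-2I(t)=\int_{\nabla_n(t)}(2\zeta_1-1)\,d\zeta .$$
Let $U(s)\in[0,n]$ be defined by $V(U(s))=\min\{\max\{s,0\},1\}$. Given an integer $q\ge1$, we put $s_i=\sum_{j>i}r_j$ and
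$$ \epsilon=\prod_{i=1}^{n-1}\Big(1+(q-1)\max_{j>i}\frac{r_j}{r_i}\Big)-1,\qquad \eta=\prod_{i=1}^{n}\Big(1+(q-1)\frac{s_i}{r_i}\Big)-1 .$$
These two numbers do not change when $r$ is rescaled.

Points of $(\P^1)^n$ are called \emph{separated} if, for each $i$, their $i$-th coordinates are pairwise distinct.

\section{Statement of the results}\label{sec:statements}

\subsection{Moving targets and the effective lower bound}

We shall obtain Roth's Theorem in Vojta's form.

\begin{theorem}\label{thm:roth}
Let $S$ be a finite set of places of $K$, let $q\ge1$ and let $\kappa>2$. No sequence of tuples $(x_j,a_j^{(1)},\dots,a_j^{(q)})$, each made of pairwise distinct points of $\P^1(K)$, satisfies $h(x_j)\to\infty$, $h(a_j^{(\sigma)})=o(h(x_j))$ for all $\sigma$, and
$$\sum_{\sigma=1}^q\sum_{v\in S}\m_v(a_j^{(\sigma)},x_j)\ge\kappa\, h(x_j)\quad\text{for all } j.$$
\end{theorem}

This covers targets $a_j$ in a fixed finite extension of $K$: extract a subsequence with $K(a_j)$ constant, and apply the theorem to the conjugates of $a_j$ over a Galois closure.

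The next two statements share the following data. We are given an extension $K'/K$ of degree $q\ge2$, a finite set $S$ of places of $K$, and positive reals $r_1,\dots,r_n$ with $n\ge2$. For each $i$ we are given $x_i\in\P^1(K)$ and $a_i\in\P^1(K')$ with $K(a_i)=K'$. Letting $\sigma$ run over the $K$-embeddings, we set
$$ M_S=\sum_{v\in S}\ \max_{\sigma:K'\to\C_v}\ \min_i\, r_i\,\m_v(a_i^{(\sigma)},x_i).$$

\begin{theorem}[Effective lower bound]\label{thm:melb}
Let $0<\delta<1/(2\cdot n!)$. Define $t$ and $R>0$ by $qV(t)=1-\delta$ and $(1+(q-1)/R)^{n-1}=1+\delta^{1+1/n}$. If $r_i/r_{i+1}>R$ for all $i<n$, then
$$ tM_S\le(1+2q\delta^{1/n})\sum_i r_ih(x_i)+\frac q\delta\sum_i r_ih(a_i)+\frac{\log2}{\delta}|r| .$$
\end{theorem}

This contains the Main Effective Lower Bound of \cite{maculan}, which has a minimum over $\sigma$ in place of our maximum and a larger last term.

\subsection{The Main Theorem}

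Here is the Main Theorem of \cite{maculan}, with its original hypothesis and constants.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $t_a,t_x\ge0$, and put
$$\delta=1-qV(t_a),\qquad u=U(\delta+\epsilon),\qquad B=\frac{V(u)-\mu(t_x)}2.$$
Assume that
\begin{equation}\tag{SS}\label{eq:SS}
\mu(u)>\mu(t_x)+\epsilon.
\end{equation}
Then
$$ \delta\, t_aM_S\le C_1\sum_i r_ih(x_i)+qC_2\sum_i r_ih(a_i)+C_3|r|,$$
where
\begin{align*}
C_1&=\int_{\nabla_n(t_x)}\zeta_1\,d\zeta+qB, \qquad\qquad C_2=qV(t_a)+qB,\\
C_3&=V(u)\log\sqrt6+(1-V(t_x))\log\sqrt8+qV(t_a)\log\sqrt{2q}.
\end{align*}
\end{theorem}

All three theorems follow from one inequality. It involves neither $t_x$ nor \eqref{eq:SS}, and its targets need not be conjugate.

\begin{theorem}[Determinant Inequality]\label{thm:det}
Let $q\ge2$ and let $x,a^{(1)},\dots,a^{(q)}$ be separated points of $\P^1(K)^n$. For positive reals $r_1,\dots,r_n$ put
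$$ h_x=\sum_i r_ih(x_i),\qquad h_a=\sum_{\sigma,i}r_ih(a_i^{(\sigma)}),\qquad M=\sum_v\max_\sigma\min_i\, r_i\,\m_v(a_i^{(\sigma)},x_i),$$
the last sum running over all places. Let $t\ge0$ be such that $\delta=1-qV(t)>0$, and let $u'=U(\delta+\eta)$. Then
$$ \delta\, tM\le\big(\delta+(q-2)I(u')\big)h_x+\big(V(t)+I(u')\big)h_a+|r|\log2 .$$
\end{theorem}

\subsection{From the Determinant Inequality to the Main Theorem}

Let $\Omega$ be a Galois closure of $K'/K$. Since $K(a_i)=K'\ne K$, the point $(x_i)$ and the $q$ conjugates of $(a_i)$ are separated. We apply Theorem \ref{thm:det} to them over $\Omega$. Then $h_a=q\sum r_ih(a_i)$. Moreover $M\ge M_S$, because the weights of the places of $\Omega$ above $v$ add up to $\nu_v$. It remains to compare constants.

\begin{lem}\label{lem:eta}
If $q\ge2$ and $\epsilon\le1/4$, then $\epsilon\le\eta\le3\epsilon/2$.
\end{lem}

\begin{proof}
The first inequality is clear. For $j>i$ we have $r_j/r_i\le\epsilon\le1/4$, so $s_i\le\frac43r_{i+1}$. Since $1+\frac43y\le(1+y)^{4/3}$ for $y\ge0$, we get
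$$1+\eta\le(1+\epsilon)^{4/3}\le(1+\epsilon)(1+\epsilon/3)\le1+3\epsilon/2. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\mu(t)=\int_{\Delta_n(t)}(1-2\zeta_1)\,d\zeta$, integrate first in $\zeta_1$. The result is $c-c^2$ for some $c\in[0,1]$, so $0\le\mu\le1/4$. Thus \eqref{eq:SS} gives $\epsilon<\mu(u)\le1/4$. As $\mu(0)=\mu(n)=0$, we have $0<u<n$, hence $V(u)=\delta+\epsilon$. Since $V(u)\ge\mu(u)>\epsilon$, we find $\delta>0$, and Theorem \ref{thm:det} applies with $t=t_a$.

By Lemma \ref{lem:eta} we have $u'\ge u$ and
$$I(u')-I(u)\le V(u')-V(u)\le\eta-\epsilon\le\epsilon/2.$$
By \eqref{eq:SS} we have $2B>V(u)-\mu(u)+\epsilon=2I(u)+\epsilon$. Therefore $I(u')<B$. Using $\zeta_1\ge2\zeta_1-1$ in the first line, we conclude that
\begin{align*}
C_1&\ge\mu(t_x)+qB=V(u)+(q-2)B\ge\delta+(q-2)I(u'),\\
C_2&\ge V(t_a)+I(u'),\\
C_3&\ge\big(V(u)+qV(t_a)\big)\log2\ge\log2. \qedhere
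\end{align*}
\end{proof}

\subsection{The other two consequences}

\begin{proof}[Proof of Theorem \ref{thm:melb}]
We have $\delta^{1/n}<1/2$ and $\delta<1/4$. Hence $R>1$, the $r_i$ decrease, and $\epsilon<\delta^{1+1/n}<\delta/2$. Lemma \ref{lem:eta} gives $V(u')\le2\delta<1/n!$. So $\Delta_n(u')$ is a simplex, and $u'=(n!\,V(u'))^{1/n}\le\frac{n+1}2(2\delta)^{1/n}$. It follows that
$$I(u')=\frac{u'\,V(u')}{n+1}\le2\delta^{1+1/n}.$$
Also $V(t)+I(u')\le1$. Now divide the inequality of Theorem \ref{thm:det} by $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roth}]
Suppose that such a sequence exists. Then $q\ge2$ by \eqref{eq:liouville}. Pass to a subsequence along which, for each $v\in S$, the target nearest to $x_j$ has a fixed superscript $\sigma(v)$, and $\m_v(a_j^{(\sigma(v))},x_j)/h(x_j)$ has a limit $\gamma_v$. This ratio is bounded by \eqref{eq:liouville}. For $\sigma\ne\sigma(v)$ the triangle inequality gives
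$$\d_v(a_j^{(\sigma)},a_j^{(\sigma(v))})\le2\,\d_v(a_j^{(\sigma)},x_j),$$
so $\m_v(a_j^{(\sigma)},x_j)=o(h(x_j))$ by \eqref{eq:liouville}. Hence $\sum_{v\in S}\gamma_v\ge\kappa$.

Fix $n$ and $t$ with $\delta=1-qV(t)>0$. Apply Theorem \ref{thm:det} to the terms $j_1,\dots,j_n$ of the sequence, with $r_i=1/h(x_{j_i})$. Let $j_1$ and all the ratios $h(x_{j_{i+1}})/h(x_{j_i})$ tend to infinity. Then $h_x=n$ and $\liminf M\ge\kappa$, while $\eta$, $h_a$ and $|r|$ tend to $0$. Since $I(U(\delta))\le\delta\, U(\delta)$, we obtain $\kappa t\le n(1+qU(\delta))$. Letting $\delta\to0$ gives $\kappa\le n/U(1/q)$. By the law of large numbers $U(1/q)/n\to1/2$ as $n\to\infty$. So $\kappa\le2$, a contradiction.
\end{proof}

\section{From Dyson's Lemma to the Determinant Inequality}\label{sec:det}

\subsection{The index}

Let $r_1,\dots,r_n$ be positive integers and $\P=(\P^1)^n$. A \emph{form of multidegree $r$} is a polynomial that is homogeneous of degree $r_i$ in the $i$-th pair of variables $(T_{i0},T_{i1})$, for each $i$.

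Given $z\in\P$, choose bases $y_i,y_i'$ of the linear forms in each pair, with $y_i$ vanishing at $z_i$. Expand a non-zero form $f$ of multidegree $r$ in the monomials $\prod y_i^{\ell_i}(y_i')^{r_i-\ell_i}$. Its \emph{index} $\ind(f,z)\in[0,n]$ is the least value of $\sum\ell_i/r_i$ among the monomials that occur. Thus $\ind(f,z)\ge t$ if and only if $f$ lies in the ideal generated by the $y^\ell=\prod y_i^{\ell_i}$ with $\ell\in\nabla_r^\Z(t)$. In particular the index does not depend on the bases.

\begin{theorem}[Dyson's Lemma, {\cite{EV}}]\label{thm:dyson}
Let $q\ge1$ and let $z^{(0)},\dots,z^{(q)}\in\P(\C)$ be separated. Every non-zero form $f$ of multidegree $r$ satisfies
$$\sum_{\sigma=0}^qV\big(\ind(f,z^{(\sigma)})\big)\le1+\eta.$$
\end{theorem}

The proof is in Section \ref{sec:dyson}. The version quoted in \cite{maculan} has the smaller term $\epsilon$ in place of $\eta$. Thanks to Lemma \ref{lem:eta} we do not need that refinement.

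\subsection{Construction of the determinant}

We turn to Theorem \ref{thm:det}. Both sides are continuous and homogeneous of degree one in $r$, so we may assume that the $r_i$ are integers. Let $\Gamma$ be the $K$-vector space of forms of multidegree $r$. It has dimension $N=\prod(r_i+1)$, with basis the monomials $T^k=\prod T_{i0}^{r_i-k_i}T_{i1}^{k_i}$ for $k\in\Box_r^\Z$.

Represent each of the points $z=a^{(1)},\dots,a^{(q)},x$ by vectors $z_i\in K^2$, and choose vectors $w_i$ with $\det(z_i,w_i)=1$. Define linear functionals $\lambda_{z,\ell}$ on $\Gamma$ by
$$ f(z_1+Y_1w_1,\dots,z_n+Y_nw_n)=\sum_{\ell\in\Box_r^\Z}\lambda_{z,\ell}(f)\,Y^\ell .$$
Then $\ind(f,z)\ge t$ if and only if $\lambda_{z,\ell}(f)=0$ for all $\ell\in\Delta_r^\Z(t)$.

Fix $u''>u'$. For each target $z=a^{(\sigma)}$ in turn, list the $\lambda_{z,\ell}$ with $\ell\in\Delta_r^\Z(t)$. Then list the $\lambda_{x,\ell}$ with $\ell\in\Delta_r^\Z(u'')$. Within each block, proceed by increasing $|\ell|$.

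No non-zero form is killed by the whole list. If $u'=n$, this is because an index is at most $n$. Otherwise $qV(t)+V(u'')>1+\eta$, and Theorem \ref{thm:dyson} applies. So the list spans the dual of $\Gamma$.

Discard each functional that lies in the span of its predecessors. The remaining $N$ functionals, evaluated on the monomials $T^k$, are the rows of a square matrix with determinant $\Theta\in K^\times$. Let $L$ be the set of those $\ell$ for which $\lambda_{x,\ell}$ was kept. Then
\begin{equation}\label{eq:L}
L\subset\Delta_r^\Z(u''),\qquad \#L\ge N-q\,\#\Delta_r^\Z(t).
\end{equation}
Over any extension of $K$, the following operations leave $\Theta$ unchanged.
\begin{enumerate}
\item[(i)] \emph{Adding to a row a combination of its predecessors in the list.} Indeed the predecessors, discarded or not, lie in the span of the earlier rows.
\item[(ii)] \emph{Changing the vectors $w_i$.} Replacing $w_i$ by $w_i+c_iz_i$ turns $Y^\ell$ into $Y^\ell\prod(1+c_iY_i)^{r_i-\ell_i}$ in the expansion above. So this is a case of (i).
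\item[(iii)] \emph{Moving all the vectors $z_i,w_i$ by one element of $\SL_2^n$.} This group has no non-trivial character, so it acts on $\Gamma$ with determinant $1$.
\end{enumerate}

\subsection{Upper bound at one place}

Fix a place $v$. Put $(c_v,c'_v)=(2,N!)$ if $v$ is archimedean and $(c_v,c_v')=(1,1)$ otherwise. Choose $\sigma$ minimizing
$$\omega_v=\max_i d_{v,i}^{\,r_i},\qquad\text{where } d_{v,i}=\d_v(a_i^{(\sigma)},x_i)\in(0,1].$$
Then $M=-\sum_v\nu_v\log\omega_v$.

\begin{prop}\label{prop:local}
We have
$$ |\Theta|_v\le c_v'\,c_v^{N|r|}\ \prod_{\textup{rows }(z,\ell)}\ \prod_i\|z_i\|_v^{r_i-2\ell_i}\ \cdot\ \prod_{\ell\in L}\Big(\omega_v^{\,t}\prod_id_{v,i}^{-\ell_i}\Big).$$
\end{prop}

\begin{proof}
The elements of $\SL_2(K_v)$ that preserve the norm act transitively on $\P^1(K_v)$. By (iii) we may therefore assume that each $a_i^{(\sigma)}$ is a multiple of $(1,0)$. For the same reason, and by (ii), we may assume that $\|w_i\|_v=\|z_i\|_v^{-1}$ at every target $z$, and that $w_i$ is a multiple of $(0,1)$ when $z=a^{(\sigma)}$.

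The entry $\lambda_{z,\ell}(T^k)$ is the product over $i$ of the coefficients of $Y_i^{\ell_i}$ in
$$(z_{i0}+Y_iw_{i0})^{r_i-k_i}(z_{i1}+Y_iw_{i1})^{k_i}.$$
Such a coefficient is a sum of $\binom{r_i}{\ell_i}\le 2^{r_i}$ terms, each of size at most $\|z_i\|_v^{r_i-\ell_i}\|w_i\|_v^{\ell_i}$. So the entries of a row attached to a target are at most $c_v^{|r|}\prod_i\|z_i\|_v^{r_i-2\ell_i}$.

At $x$ we have $|x_{i1}|_v=d_{v,i}\|x_i\|_v$, and we choose $w_i=(-1/x_{i1},0)$. Then
\begin{align*}
|\lambda_{x,\ell}(T^k)|_v&=\prod_i\Big|\binom{r_i-k_i}{\ell_i}x_{i0}^{r_i-k_i-\ell_i}x_{i1}^{k_i-\ell_i}\Big|_v\\
&\le c_v^{|r|}\prod_i\|x_i\|_v^{r_i-2\ell_i}\,d_{v,i}^{\,k_i-\ell_i},
\end{align*}
where the entry is $0$ if $k_i+\ell_i>r_i$ for some $i$. For $k\in\nabla_r^\Z(t)$ we have $\prod_i d_{v,i}^{\,k_i}\le\omega_v^{\,t}$. For $k\in\Delta_r^\Z(t)$, the functional $\lambda_{a^{(\sigma)},k}$ occurs earlier in the list and is a non-zero multiple of the coefficient of $T^k$. By (i) we may use it to replace $\lambda_{x,\ell}(T^k)$ by $0$, without changing the other entries. Expanding the determinant into its $N!$ terms gives the result.
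\end{proof}

\subsection{End of the proof of Theorem \ref{thm:det}}

By \eqref{eq:liouville},
$$-\sum_v\nu_v\log d_{v,i}\le\sum_v\sum_\sigma\m_v(a_i^{(\sigma)},x_i)=q\,h(x_i)+\sum_\sigma h(a_i^{(\sigma)}).$$
Insert Proposition \ref{prop:local} into the product formula $\sum_v\nu_v\log|\Theta|_v=0$. A row $(z,\ell)$ contributes $\sum_i(r_i-2\ell_i)h(z_i)$. The rows at the targets together contribute at most $\#\Delta_r^\Z(t)\,h_a$. We obtain
\begin{multline*}
\#L\,(tM-h_x)\le\#\Delta_r^\Z(t)\,h_a+\sum_{\ell\in L}\sum_i\ell_i\Big((q-2)h(x_i)+\sum_\sigma h(a_i^{(\sigma)})\Big)\\+N|r|\log2+N\log N .
\end{multline*}
We may assume that $tM>h_x$, since otherwise there is nothing to prove. By \eqref{eq:L} we may then replace $\#L$ by $N-q\,\#\Delta_r^\Z(t)$ on the left, and $L$ by $\Delta_r^\Z(u'')$ on the right.

Apply the resulting inequality to $\alpha r$ for a positive integer $\alpha$, divide by $\alpha\prod(\alpha r_i+1)$, and let $\alpha\to\infty$. The sums over lattice points are Riemann sums, and the term $N\log N$ disappears. The limit is
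$$\delta\,(tM-h_x)\le V(t)\,h_a+I(u'')\big((q-2)h_x+h_a\big)+|r|\log2 .$$
Finally let $u''$ decrease to $u'$. \qed

\section{Dyson's Lemma}\label{sec:dyson}

We work over $\C$, with the notation of Theorem \ref{thm:dyson}. Let $y_{\sigma,i}$ be a linear form vanishing at $z_i^{(\sigma)}$, and put
$$t_\sigma=\ind(f,z^{(\sigma)})\in\Q,\qquad r_i'=r_i+(q-1)s_i .$$
We must show that $\sum_\sigma V(t_\sigma)\prod r_i\le\prod r_i'$.

Two properties of the index will be used. If $g$ and $g'$ are non-zero forms of multidegrees $\alpha r$ and $\alpha'r$, multiplying monomials gives
\begin{equation}\label{eq:product}
(\alpha+\alpha')\ind(gg',z)\ge\alpha\ind(g,z)+\alpha'\ind(g',z).
\end{equation}
For $\sigma\ne\tau$, expanding $g$ in the bases $y_{\sigma,i},y_{\tau,i}$ gives
\begin{equation}\label{eq:two}
\ind(g,z^{(\sigma)})+\ind(g,z^{(\tau)})\le n .
\end{equation}

\subsection{Restriction to faces}

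A \emph{face} is a subvariety $F\simeq(\P^1)^J$ of $\P$ obtained by giving fixed values $c_i\in\P^1(\C)$ to the coordinates outside a non-empty set $J\subset\{1,\dots,n\}$. We put
$$t_\sigma(F)=t_\sigma-\#\{i\notin J: c_i\ne z_i^{(\sigma)}\},$$
and call $F$ \emph{admissible} if $t_\sigma(F)\le\#J$ for all $\sigma$. A subscript $J$ denotes projection to the coordinates in $J$.

\begin{lem}\label{lem:face}
On every admissible face $F$ there is a non-zero form of multidegree $\alpha r_J$, for some integer $\alpha\ge1$, whose index at $z_J^{(\sigma)}$ is at least $t_\sigma(F)$ for all $\sigma$.
\end{lem}

\begin{proof}
We use induction on the codimension, starting with $f$ on $\P$. Let $F'$ be obtained from $F$ by freeing one coordinate $j\notin J$. It is admissible, so it carries a form $f'$ as in the statement, for some $\alpha$. Let $y$ be a linear form in the $j$-th pair vanishing at $c_j$, and let $y^e$ be the exact power of $y$ dividing $f'$. Put $\theta=e/(\alpha r_j)$, and let $g\ne0$ be the restriction of $f'/y^e$ to $F$.

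If $c_j\ne z_j^{(\sigma)}$, then $g$ is, up to a scalar, the coefficient of $y^e\,y_{\sigma,j}^{\alpha r_j-e}$ in $f'$. Hence
$$\ind(g,z_J^{(\sigma)})\ge t_\sigma(F')-(1-\theta)=t_\sigma(F)+\theta .$$
If this case occurs for all $\sigma$, we are done. Otherwise $c_j=z_j^{(\tau)}$ for exactly one $\tau$. There the same reasoning gives only
$$\ind(g,z_J^{(\tau)})\ge t_\tau(F')-\theta=t_\tau(F)-\theta .$$

We repair this loss with the form $G=\prod_{i\in J}y_{\tau,i}^{\alpha r_i}$. Its index at $z_J^{(\tau)}$ is $\#J=t_\tau(F)+\rho$, where $\rho\ge0$ by admissibility. Applying \eqref{eq:two} to $g$ on $F$ shows that $t_\sigma(F)\le\rho$ for $\sigma\ne\tau$. Choose integers $A,A'\ge0$, not both zero, with $A\theta=A'\rho$. By \eqref{eq:product}, the index of $g^AG^{A'}$ at $z_J^{(\tau)}$ is at least
$$\frac{A(t_\tau(F)-\theta)+A'(t_\tau(F)+\rho)}{A+A'}=t_\tau(F).$$
At $z_J^{(\sigma)}$, for $\sigma\ne\tau$, it is at least
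$$\frac{A(t_\sigma(F)+\theta)}{A+A'}=\frac{A\,t_\sigma(F)+A'\rho}{A+A'}\ge t_\sigma(F). \qedhere$$
\end{proof}

The conclusion of the lemma depends only on $J$ and on the numbers $t_\sigma(F)$, and for these there are finitely many possibilities. By taking powers of the forms, we find one $\alpha$ that serves for all admissible faces. Replacing $r$ by $\alpha r$ and $f$ by $f^\alpha$ does not affect the theorem. \emph{We therefore assume from now on that Lemma \ref{lem:face} holds with $\alpha=1$.}

\subsection{Differentiation along a subvariety}

\begin{lem}\label{lem:diff}
Let $W\subset(\P^1)^J$ be an irreducible subvariety on which no coordinate is constant, and let $\varphi$ be a non-zero form of multidegree $r_J$. Then there is a form $g$ of multidegree $r'_J$, not identically zero on $W$, with the following property. For each $\sigma$, every monomial ideal in the $y_{\sigma,i}$ \textup{(}$i\in J$\textup{)} that contains $\varphi$ also contains $g$.
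\end{lem}

\begin{proof}
All indices $i,j$ run over $J$. Choose coordinates with $y_{0,i}=T_{i0}$. Put $\partial_i=\partial/\partial T_{i1}$, and let $\xi_i\in\C(W)$ be the restriction of $T_{i1}/T_{i0}$. For a multi-index $k$, let $b_k\in\C(W)$ be the value of $\partial^k\varphi$ at the pairs $(1,\xi_i)$. The set $\Sigma=\{k: b_k\ne0\}$ is contained in $\Box_{r_J}^\Z$, and it is non-empty by Taylor's formula. We claim that it contains an element $k$ with $k_i\le s_i$ for all $i$.

Since $\xi_i$ is not constant, the $\C$-derivations of $\C(W)$ that kill it form a proper subspace. So there is a derivation $\vartheta$ with $\vartheta\xi_i\ne0$ for all $i$. Let $k\in\Sigma$ with $k_j>0$, and let $e_i$ denote the unit vectors. In the identity
$$\vartheta(b_{k-e_j})=\sum_i(\vartheta\xi_i)\,b_{k-e_j+e_i}$$
the term $i=j$ is non-zero. Hence $\Sigma$ contains either $k-e_j$, or $k-e_j+e_i$ for some $i\ne j$. In other words, \emph{without leaving $\Sigma$ we can lower any positive coordinate by one, while raising at most one other coordinate by one.}

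Start anywhere in $\Sigma$. Using these moves, bring the first coordinate down to $0$, then the second, and so on up to the last. Emptying the $j$-th coordinate takes at most $r_j$ moves, because we never leave the box. So, once emptied, the $i$-th coordinate is raised at most $\sum_{j>i}r_j=s_i$ times. This proves the claim.

For such a $k$, set
$$ g=\partial^k\varphi\cdot\prod_i\,(y_{1,i}\cdots y_{q,i})^{k_i}\;y_{0,i}^{(q-1)(s_i-k_i)} .$$
Its $i$-th degree is $r_i-k_i+qk_i+(q-1)(s_i-k_i)=r'_i$. None of its factors vanishes identically on $W$. Finally, $\partial_i$ preserves divisibility by any monomial in the $y_{0,j}$. For $\sigma\ge1$, Leibniz's rule shows that $y_{\sigma,i}^{k_i}\partial_i^{k_i}$ preserves divisibility by any monomial in the $y_{\sigma,j}$. This gives the last property.
\end{proof}

\subsection{Sections on the blow-up}

Let $\mathfrak a_\sigma\subset\O_\P$ be the ideal sheaf generated by the monomials $y_\sigma^\ell$ with $\ell\in\nabla_r^\Z(t_\sigma)$. It is non-zero because $t_\sigma\le n$. Its zero set is
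$$Z_\sigma=\big\{p\in\P:\ \#\{i:p_i\ne z_i^{(\sigma)}\}<t_\sigma\big\}.$$
The $Z_\sigma$ are pairwise disjoint. Indeed, each coordinate of a point differs from that of $z^{(\sigma)}$ or from that of $z^{(\tau)}$. A point of $Z_\sigma\cap Z_\tau$ would thus give $n<t_\sigma+t_\tau$, against \eqref{eq:two}.

Let $\pi:\widetilde\P\to\P$ be the blow-up of $\prod_\sigma\mathfrak a_\sigma$. The ideals $\mathfrak a_\sigma$ define pairwise disjoint effective Cartier divisors $E_\sigma$ on $\widetilde\P$. Let $H$ be the class of $\pi^*\O_\P(r')$, and put
$$D=H-\sum_{\sigma=0}^qE_\sigma.$$
Since $r'_i\ge r_i$ for all $i$, the sheaf $\mathfrak a_\sigma\otimes\O_\P(r')$ is generated by the monomials of multidegree $r'$ that are divisible by one of the generators $y_\sigma^\ell$. These monomials span a base-point-free linear system $\Lambda_\sigma$ in $|H-E_\sigma|$.

\begin{prop}\label{prop:effective}
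On every irreducible subvariety $X\subset\widetilde\P$ of positive dimension, the restriction of $\O(D)$ has a non-zero section. Consequently $(D^n)\ge0$.
\end{prop}

\begin{proof}
If $X$ lies in some $E_\sigma$, it misses the others. Then $D$ and $H-E_\sigma$ agree on $X$, and $\Lambda_\sigma$ provides the section.

Otherwise $W=\pi(X)$ has positive dimension and lies in no $Z_\sigma$. Let $F\simeq(\P^1)^J$ be the smallest face containing $W$, so that no coordinate in $J$ is constant on $W$. Since $F\not\subset Z_\sigma$ for all $\sigma$, the face $F$ is admissible. Apply Lemma \ref{lem:diff} to the form given by Lemma \ref{lem:face}. We obtain a section $g$ of $\O_\P(r')|_F$, not identically zero on $W$. For each $\sigma$, it lies in the ideal generated by the $y_\sigma^\ell$ with $\ell\in\nabla_{r_J}^\Z(t_\sigma(F))$.

These monomials belong to $\mathfrak a_\sigma\O_F$. To see this, extend $\ell$ to the indices $i\notin J$ by $\ell_i=r_i$ if $c_i\ne z_i^{(\sigma)}$, and by $\ell_i=0$ otherwise. The extension lies in $\nabla_r^\Z(t_\sigma)$, and the new factors are non-zero constants on $F$. So the pull-back of $g$ to $X$ vanishes along each of the divisors $E_\sigma|_X$. As they are disjoint, it defines a non-zero section of $\O(D)|_X$.

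It follows that the intersection of $D$ with an effective cycle is represented by an effective cycle \cite[\S\S 2.3, 2.5]{fulton}. Starting from $\widetilde\P$ and intersecting $n$ times gives $(D^n)\ge0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:dyson}}

We use the Kushnirenko--Bernstein bound \cite{kushnirenko, bernstein}: \emph{if $n$ Laurent polynomials in $n$ variables have all their exponents in a convex polytope $Q$, then they have at most $n!\vol Q$ isolated common zeros in $(\C^\times)^n$, counted with multiplicity.}

The exponents of the monomials spanning $\Lambda_\sigma$ lie in the polytope
$$Q_\sigma=\Big\{\zeta\in\Box_{r'}:\ \sum_i\zeta_i/r_i\ge t_\sigma\Big\},$$
which is disjoint from $\Delta_r(t_\sigma)$. Since $\Lambda_\sigma$ has no base point, $n$ general members meet in a finite set that avoids any given proper closed subset of $\widetilde\P$. We may therefore count their intersections in the torus of $\P$, away from the centre of the blow-up. As $(H^n)=n!\prod r'_i$, this gives
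$$\big((H-E_\sigma)^n\big)\le n!\vol Q_\sigma\le(H^n)-n!\,V(t_\sigma)\prod_ir_i .$$
Because the $E_\sigma$ are disjoint, no term involving two of them survives in the expansion of $(D^n)$. By Proposition \ref{prop:effective},
\begin{align*}
0\le(D^n)&=(H^n)+\sum_{\sigma=0}^q\Big[\big((H-E_\sigma)^n\big)-(H^n)\Big]\\
&\le n!\Big(\prod_ir'_i-\sum_{\sigma=0}^qV(t_\sigma)\prod_ir_i\Big).
\end{align*}
Since $\prod r_i'=(1+\eta)\prod r_i$, this is Theorem \ref{thm:dyson}. \qed

\end{document}
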